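\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\CX}{\mathcal C\mkern-1mu X}
\newcommand{\GX}{\mathcal G\mkern-1mu X}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

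\title{Mori dream Chow quotients of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14L30, 14E30; Secondary 14L24, 14M15, 13F60}

\begin{document}

\begin{abstract}
We determine the weight configurations of a torus of rank at least two for which the Chow quotients of all Grassmannians are Mori dream spaces: they are the configurations lying on the boundary of a convex polygon. For these weights the Chow quotient is always of Fano type. For any other configuration its Cox ring is not finitely generated once the multiplicities of the weights, and the dimension and codimension of the subspaces, exceed an absolute constant. For complete flag varieties, finite generation fails for every configuration of rank at least two with large multiplicities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Chow quotient of a projective variety $X$ by a torus $T$ was introduced by Kapranov, Sturmfels and Zelevinsky (cf. \cite{KSZ}). Its normalization $\CX$ is the smallest normal variety lying over all the GIT quotients of $X$. When $X$ is a Mori dream space, so are its GIT quotients, and B\"aker, Hausen and Keicher asked whether the same holds for $\CX$ (cf. \cite[Problem~1.1]{BHK}). Both answers already occur for Grassmannians. The space of complete collineations is a Chow quotient of a Grassmannian by $\C^*$ (cf. \cite{Tha}), and it is a Mori dream space (cf. \cite{Mas}). On the other hand, the quotient of $\Gr(2,n)$ by a maximal torus is $\ol M_{0,n}$ (cf. \cite{Kap}), which is not a Mori dream space for large $n$ by Castravet and Tevelev (cf. \cite{CT}), and in fact for $n\geq7$ by recent work of Braun (cf. \cite{Br}).

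For tori of rank at least two, Barban, Bianco, Occhetta and Sol\'a Conde have computed the quotients of several flag varieties by maximal tori (cf. \cite{BOS,BS,OS}). Lafforgue's compactifications of $\mathrm{PGL}_r^{d+1}/\mathrm{PGL}_r$ compactify torus quotients of Grassmannians whose weights form a $d$-dimensional simplex; they are smooth over a toric stack for $d\leq2$, but not in general (cf. \cite{Laf1,Laf2}). In \cite{BBS}, the Chow quotient of a complete flag variety by a maximal torus is recovered from the small modifications of a single geometric quotient, which is a Mori dream space.

It is then natural to ask when finite generation survives the passage from a geometric quotient to the Chow quotient. Our main result shows that, for Grassmannians, this is governed by a convexity property of the weights. We say that a finite set is \emph{in convex position} if it is contained in the boundary of its convex hull.

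\begin{theorem}\label{thm:intro}
Let $T$ be a torus of rank $d\geq2$ acting linearly on an $n$-dimensional vector space $V$, and faithfully on $\P(V)$. Let $A$ be the set of weights of $V$, and let $X=\Gr(k,V)$, with $0<k<n$.
\begin{enumerate}
\item If $d=2$ and $A$ is in convex position, then $\CX$ is of Fano type. In particular, its Cox ring is finitely generated.
\item Assume that $k$, $n-k$ and the multiplicities of all the weights are at least $10^6$. If the Cox ring of $\CX$ is finitely generated, then $d=2$ and $A$ is in convex position.
\end{enumerate}
\end{theorem}

In (1) there is no restriction on $k$, on the multiplicities or on the number of weights. In (2) the constant is far from optimal, but some assumption is needed, since Chow quotients of projective spaces are toric. For complete flags, not even the convex configurations survive.

\begin{theorem}\label{thm:introflag}
Let $X$ be the variety of complete flags in a representation $V$ of a torus. If $V$ has three affinely independent weights of multiplicity at least $10^6$, then the Cox ring of $\CX$ is not finitely generated.
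\end{theorem}

Theorem \ref{thm:intro}~(1) is proved in Section \ref{sec:convex}. The key ingredient is an inequality for the standard Poisson bracket of the Grassmannian, which holds because a linear function on the boundary of a convex polygon rises once and falls once. It forces every divisor contracted by the map from $\CX$ to a geometric quotient to be toric in cluster coordinates. The same argument shows that every subdivision of the weight polygon arising from a degeneration of general orbits also arises from a totally positive one (Theorem \ref{thm:positive}). Subdivisions of this polygon have been studied in connection with total positivity in \cite{KW,Pos,OlS}; for a triangle, compare Speyer's work on hives \cite{Spe}.

The negative statements are proved in Section \ref{sec:wild}. We construct a complete subvariety of $\CX$ with a neighborhood that maps onto the blown-up Losev--Manin space of \cite{CT}. The construction transmits linear relations along tropical hyperplanes, in the spirit of the ruler constructions of von Staudt and Mn\"ev used in \cite{Laf2}.

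\section{Preliminaries}

\subsection{Notation}

We work over $\C$. Since Chow quotients need not be $\Q$-factorial, by a \emph{Mori dream space} (MDS, for short) we mean a normal projective variety with finitely generated class group and Cox ring. On such a variety $Y$, the algebra $\bigoplus_{m\in\Z^r}\HH^0(Y,\sum_i m_iD_i)$ is finitely generated for all Weil divisors $D_1,\dots,D_r$ (cf. \cite[Chapter~1]{ADHL}). A normal projective variety $Y$ is \emph{of Fano type} if there is a klt pair $(Y,B)$ with $-(K_Y+B)$ ample. It is then an MDS, by \cite[Corollary~1.3.2]{BCHM} applied to a small $\Q$-factorialization.

\begin{lemma}\label{lem:descent}
Let $Y$ be an MDS, $U\subset Y$ an open subset, and $\phi\colon U\to L$ a morphism to a smooth rational projective variety. If a complete subvariety $Z\subset U$ maps onto $L$, then $L$ is an MDS.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_r$ be a basis of $\Pic(L)$, and set $\mathcal S:=\bigoplus_m\HH^0(U,\sum_im_i\phi^*D_i)$. This algebra is finitely generated, being a quotient of the multisection algebra on $Y$ defined by the closures of the $\phi^*D_i$ and the prime divisors contained in $Y\setminus U$.

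Cutting by hyperplanes, we may assume that $Z\to L$ is generically finite. Pulling back to the normalization of $Z$ and taking the normalized trace gives a $\Cox(L)$-linear retraction of $\Cox(L)\subset\mathcal S$. Hence $\Cox(L)$ is Noetherian. It is positively graded by the degree with respect to an ample class, so it is finitely generated.
\end{proof}

\subsection{GIT and Chow quotients}

Let $T$ act linearly on $V$; passing to a quotient of $T$, we may assume that it acts faithfully on $\P(V)$. We denote by $M$ and $N$ its lattices of characters and cocharacters, and fix a basis of $V$ consisting of eigenvectors, with weights $a_1,\dots,a_n\in M$.

Let $X$ be the variety of flags of subspaces of $V$ of dimensions $k_1<\dots<k_r$. For a set $I\subset\{1,\dots,n\}$ whose cardinality is one of the $k_j$, the Pl\"ucker coordinate $p_I$ has weight $u_I:=\sum_{i\in I}a_i$. The products $p_{I_1}\cdots p_{I_r}$, with $|I_j|=k_j$, generate the homogeneous coordinate ring $R=\bigoplus R_{m,u}$ of $X$, which is graded by degree and weight. We denote by $P$ the convex hull of their weights. Every rational point $u\in P$ defines a GIT quotient
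\[\GX_u:=\Proj\bigoplus_m R_{m,mu},\]
and only finitely many distinct quotients occur. By \cite[Corollaries~2.6,~2.7]{BHK}, the normalized Chow quotient $\CX$ is the normalization of the closure of the image of $X\dashrightarrow\prod_u\GX_u$. In particular, there is a finite morphism $\CX\to\prod_u\GX_u$.

\subsection{Arcs and cells}

Fix a dense open subset $X^\circ\subset X$ on which the map to $\CX$ is defined and no Pl\"ucker coordinate vanishes. An \emph{arc} is a point $x\in X^\circ(\C((\tau)))$, and its \emph{center} is its limit in $\CX$. A choice of homogeneous coordinates for $x$ gives a function $w(I):=\val p_I(x)$.

\begin{definition}
Given a function $w$ on the index sets and $\xi\in N_\R$, the \emph{cell} $C_w(\xi)$ consists of the sets $I$ that minimize $w(I)+\xi(u_I)$ among the index sets of the same cardinality. We call $p_I$ \emph{dominant} if $I$ belongs to some cell. We denote by $h_w\colon P\to\R$ the largest convex function such that $h_w(\sum_ju_{I_j})\leq\sum_jw(I_j)$ for every generator $p_{I_1}\cdots p_{I_r}$ of $R$.
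\end{definition}

Suppose that $w$ comes from an arc, or from a discrete valuation of the field generated by the $p_I$. A monomial $\sigma\in R_{m,mu}$ has valuation at least $mh_w(u)$, and this bound is attained for sufficiently divisible $m$. Equality holds precisely when $\sigma$ does not vanish at the center on $\GX_u$. Therefore
\begin{equation}\label{eq:cell}
\sigma\neq0\text{ at the center on }\GX_u\iff\text{the factors of $\sigma$ lie in a common cell.}
\end{equation}

\begin{lemma}\label{lem:arcs}
Let $z\in\CX$.
\begin{enumerate}
\item All the arcs with center $z$ have the same collection of cells.
\item Let $\mu$ be a $T$-invariant rational function on $X$ which is a Laurent monomial in the $p_I$. If $\val\mu(x)\geq0$ for every arc $x$ with center $z$, then $\mu$ is regular at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cell}, the point $z$ determines the maximal cells. Every other cell is obtained from a maximal one by minimizing a linear function of the weights in each cardinality, and all the sets so obtained are cells. This proves (1).

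If $\mu$ is not regular at $z$ then, by normality, $z$ lies on a polar divisor of $\mu$, and so $(z,\infty)$ belongs to the closure of its graph. Take a curve in this closure through $(z,\infty)$ whose general point lies over the image of $X^\circ$. After a finite base change it lifts to an arc with center $z$ on which $\val\mu<0$.
\end{proof}

\section{Weights in convex position}\label{sec:convex}

Throughout this section we work in the following setup.

\begin{setup}\label{set:convex}
Let $X=\Gr(k,V)$, and assume that $T$ has rank two and that the weights are in convex position. We number the basis so that $a_1,\dots,a_n$, with repetitions, appear in cyclic order on the boundary of their convex hull. We set $\hat X:=\Spec R$, $F:=\C(\hat X)$ and $D:=\dim\hat X=k(n-k)+1$.
\end{setup}

\subsection{The Poisson bracket}

We regard the $p_I$ as the maximal minors of a $k\times n$ matrix $(z_{\alpha i})$. The derivation $\partial_{ij}:=\sum_\alpha z_{\alpha i}\,\partial/\partial z_{\alpha j}$ replaces the $j$-th column by the $i$-th one. Thus $\partial_{ij}p_I$ is either zero or, up to sign, a Pl\"ucker coordinate of weight $u_I+a_i-a_j$. The bivector field $\pi:=\sum_{i<j}\partial_{ij}\wedge\partial_{ji}$ defines the bracket
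\[\{f,g\}=\sum_{i,j}\sgn(j-i)\,\partial_{ij}f\cdot\partial_{ji}g\]
on $F$, and induces, up to sign, the standard Poisson structure of $X$.

Recall that $I$ and $J$ are \emph{weakly separated} if, after a cyclic shift of $\{1,\dots,n\}$, every element of $I\setminus J$ precedes every element of $J\setminus I$. The first part of the next lemma is well known; the second is the only place where convexity is used.

\begin{lemma}\label{lem:bracket}
In the situation of Setup \ref{set:convex}:
\begin{enumerate}
\item if $I$ and $J$ are weakly separated, then $\{p_I,p_J\}\in\Z p_Ip_J$;
\item if $p_I$ and $p_J$ are dominant for a discrete valuation $v$ of $F$, then
\[v(\{p_I,p_J\})\geq v(p_I)+v(p_J).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\beta_{ij}:=\partial_{ij}p_I\cdot\partial_{ji}p_J$. Since $\sum_jz_{\gamma j}\,\partial p_I/\partial z_{\alpha j}=\delta_{\alpha\gamma}p_I$, we have
\[\sum_j\beta_{ij}=p_I\cdot\partial_{ii}p_J,\qquad\sum_i\beta_{ij}=\partial_{jj}p_I\cdot p_J.\]
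So the row sums, the column sums and the diagonal entries of $(\beta_{ij})$ lie in $\Z p_Ip_J$. Moving the index $1$ to the last position changes $\sgn(j-i)$ by $2\delta_{j1}-2\delta_{i1}$. Hence the class of $\{p_I,p_J\}$ modulo $\Z p_Ip_J$ is not affected by cyclic shifts.

For $i\neq j$, the entry $\beta_{ij}$ vanishes unless $j\in I\setminus J$ and $i\in J\setminus I$. In the situation of (1), after a cyclic shift, $\sgn(j-i)$ is constant on these pairs, and the claim follows.

For (2), let $w(K):=v(p_K)$, choose $\xi,\xi'$ with $I\in C_w(\xi)$ and $J\in C_w(\xi')$, and set $\eta:=\xi'-\xi$. By the definition of a cell,
\begin{equation}\label{eq:beta}
v(\beta_{ij})\geq v(p_I)+v(p_J)+\eta(a_i-a_j).
\end{equation}
By convexity, after a cyclic shift there is an index $l$ such that
\[\eta(a_1)\leq\dots\leq\eta(a_l)\geq\dots\geq\eta(a_n).\]
Put $\epsilon_i=1$ for $i\leq l$, and $\epsilon_i=-1$ for $i>l$. If $\eta(a_i)<\eta(a_j)$, then $\sgn(j-i)=\epsilon_i$. Consequently, in
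\[\{p_I,p_J\}\equiv\sum_{i,j}\big(\sgn(j-i)-\epsilon_i\big)\beta_{ij}\pmod{\Z p_Ip_J}\]
only terms with $\eta(a_i-a_j)\geq0$ appear, and we conclude by \eqref{eq:beta}.
\end{proof}

\subsection{Cluster coordinates}

Let $x_1,\dots,x_D$ be the Pl\"ucker coordinates indexed by the $k$-element sets of the form $\{1,\dots,i\}\cup\{j+1,\dots,j+k-i\}$. They form the standard initial cluster of the Grassmannian. We will use that their index sets are pairwise weakly separated, that $F=\C(x_1,\dots,x_D)$, and that every $p_I$ is a ratio of polynomials in the $x_i$ with positive coefficients (cf. \cite{GSV,Sco}). We set
\[\omega:=\dlog x_1\wedge\dots\wedge\dlog x_D.\]
The polyvector field in the next lemma is a Poisson Pfaffian, in the terminology of J.-H.~Lu.

\begin{lemma}\label{lem:pfaffian}
There is a $D$-vector field $\Psi=\pi^r\wedge\partial_{i_1i_1}\wedge\dots\wedge\partial_{i_li_l}$, with $2r+l=D$, such that $\langle\Psi,\omega\rangle$ is a nonzero constant. In particular, $\omega$ does not vanish along any divisor of $\hat X$.
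\end{lemma}

\begin{proof}
By \cite[Theorem~0.4]{GY}, the symplectic leaves of $X$ form finitely many orbits under the diagonal torus. Hence, at a general point, the image of $\pi$ and the fields $\partial_{ii}$ span the tangent space of $X$. The same holds on $\hat X$, because $\sum_i\partial_{ii}$ is a nonzero multiple of the Euler field. If $2r$ is the generic rank of $\pi$, we can then choose $\Psi\neq0$. By Lemma \ref{lem:bracket}~(1), $\pi$ has constant coefficients in the frame $x_i\,\partial/\partial x_i$, and so do the $\partial_{ii}$. Thus $\langle\Psi,\omega\rangle\in\C^*$. The last claim holds since $\Psi$ is regular.
\end{proof}

\begin{definition}
Given a discrete valuation $v$, trivial on $\C$, we say that $f_1,\dots,f_r$ are \emph{$v$-independent} if their initial forms in the graded ring of $v$ are algebraically independent over $\C$. Equivalently, the value of a polynomial in the $f_i$ is the minimum of the values of its monomials.
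\end{definition}

\begin{remark}\label{rem:log}
Let $E$ be a prime divisor on a normal variety of dimension $r$, and let $\Omega_E^{\log}$ be the stalk of $\Omega^1(\log E)$ at its generic point. It is a free module of rank $r$, and it contains $\dlog f$ for every $f\neq0$. Modulo the maximal ideal, $\dlog f$ becomes the logarithmic differential of the initial form of $f$. Since we are in characteristic zero, $\dlog f_1,\dots,\dlog f_r$ is a basis of $\Omega_E^{\log}$ if and only if $f_1,\dots,f_r$ are $\ord_E$-independent.
\end{remark}

\begin{proposition}\label{prop:key}
Let $v$ be a discrete valuation of $F$. If there are $D$ dominant Pl\"ucker coordinates $q_1,\dots,q_D$ that are $v$-independent, then $x_1,\dots,x_D$ are $v$-independent.
\end{proposition}

\begin{proof}
We may assume that $v$ is nontrivial. Its residue field then has transcendence degree $D-1$, so $v$ is a multiple of $\ord_E$ for a prime divisor $E$ on a model of $F$. By Remark \ref{rem:log}, the forms $\dlog q_i$ are a basis of $\Omega_E^{\log}$. By Lemma \ref{lem:bracket}~(2), the functions
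\[\pi(\dlog q_i,\dlog q_j)=\frac{\{q_i,q_j\}}{q_iq_j}\]
belong to the valuation ring, while the pairings of the $\partial_{ii}$ with the $\dlog q_j$ are constants. Hence $\Psi$ maps $\bigwedge^D\Omega_E^{\log}$ into the valuation ring. Since $\langle\Psi,\omega\rangle$ is a unit, $\omega$ generates $\bigwedge^D\Omega_E^{\log}$, and we apply Remark \ref{rem:log} again.
\end{proof}

\subsection{The divisors of the Chow quotient}

The degrees $(1,u_I)$ generate a lattice $\Gamma$ of rank three, which is also generated by the degrees of the $x_i$. By an invertible monomial substitution we replace the $x_i$ by $\zeta_1,\dots,\zeta_{D-3},y_1,y_2,y_3$, where the $\zeta_i$ have degree zero and the degrees of the $y_i$ are a basis of $\Gamma$. Then $\C(\CX)=\C(\zeta_1,\dots,\zeta_{D-3})$, and
\[\omega=\pm\,\omega_0\wedge\dlog y_1\wedge\dlog y_2\wedge\dlog y_3,\qquad\omega_0:=\dlog\zeta_1\wedge\dots\wedge\dlog\zeta_{D-3}.\]
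We fix a general rational point $u_0$ in the interior of $P$, so that $\GX_{u_0}$ is a geometric quotient, and denote by $f\colon\CX\to\GX_{u_0}$ the natural birational morphism.

\begin{proposition}\label{prop:exc}
If $E\subset\CX$ is an $f$-exceptional prime divisor, then $\zeta_1,\dots,\zeta_{D-3}$ are $\ord_E$-independent. In particular, $\omega_0$ has a simple pole along $E$.
\end{proposition}

\begin{proof}
Extend $\ord_E$ to $F$ by $v(\sum_\gamma g_\gamma y^\gamma):=\min_\gamma\ord_E(g_\gamma)$, and let $h$ be the associated convex function on $P$. The initial forms of the dominant Pl\"ucker coordinates generate a domain $\mathcal D$ graded by $\Gamma\times\Z$, the last factor recording $v$. Let $K\subset\C(E)$ be its field of fractions of degree zero. By \eqref{eq:cell}, $K$ contains the function field of the image of $E$ in every $\GX_u$. As $\CX\to\prod_u\GX_u$ is finite, $K$ has transcendence degree $\dim E=D-4$.

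Suppose that $h$ is affine. Then the dominant coordinates form a single cell, and the convex hull of their weights is $P$. Since $u_0$ is interior, some monomial in which all of them appear has average weight $u_0$. Multiplying by a power of it, we can write every Laurent monomial of degree zero in these coordinates as a ratio of monomials of average weight $u_0$. By \eqref{eq:cell} we get $K=\C(f(E))$, which is impossible because $E$ is exceptional.

Therefore $h$ is not affine, and so the degrees of $\mathcal D$ span a lattice of rank four. It follows that $\mathcal D$ has transcendence degree $D$, and Proposition \ref{prop:key} shows that the $x_i$ are $v$-independent. Then so are the $\zeta_i$.
\end{proof}

We can now prove Theorem \ref{thm:intro}~(1), in a more precise form.

\begin{theorem}\label{thm:fano}
In the situation of Setup \ref{set:convex}, the anticanonical divisor $\Delta:=-\operatorname{div}(\omega_0)$ of $\CX$ is effective and reduced, it contains every $f$-exceptional divisor, and $(\CX,\Delta)$ is log canonical. Moreover, $\CX$ is of Fano type.
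\end{theorem}

\begin{proof}
The form $\omega_0$ has at most simple poles on every normal birational model. In view of Proposition \ref{prop:exc}, for the first assertion we only need to show that $\omega_0$ does not vanish along a prime divisor $E\subset\GX_{u_0}$. Let $\hat E$ be a component of the inverse image of $E$ in the stable locus of $\hat X$, and let $e\geq1$ be its multiplicity. Logarithmic forms along $E$ pull back to logarithmic forms along $\hat E$. Hence, by Lemma \ref{lem:pfaffian},
\[0\geq\ord_{\hat E}\omega\geq e(1+\ord_E\omega_0)-1,\]
and $\ord_E\omega_0\leq0$.

Projective GIT quotients of varieties of Fano type are of Fano type (cf. \cite{BGLM}). Thus there is a klt pair $(\GX_{u_0},B_0)$ with $K_{\GX_{u_0}}+B_0\sim_\Q0$ and $B_0\geq H_0$, for some effective ample $\Q$-divisor $H_0$. Define $B$ by $K_{\CX}+B=f^*(K_{\GX_{u_0}}+B_0)$, and set $B':=(1-\epsilon)\Delta+\epsilon B$. For small rational $\epsilon>0$, the divisor $B'$ is effective and contains every exceptional divisor, the pair $(\CX,B')$ is klt, and $K_{\CX}+B'\sim_\Q0$. In particular, the support of $B'$ contains that of $f^*H_0$.

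Write $f^*H_0\sim_\Q H+G$, with $H$ ample and $G$ effective. For small rational $\delta>0$, the pair $(\CX,B'-\delta f^*H_0+\delta G)$ is klt, and its log canonical class is $-\delta H$.
\end{proof}

\subsection{Totally positive degenerations}

For an arc, the domains of linearity of $h_w$ are the moment polygons of the components of the limit cycle. Proposition \ref{prop:key} also tells us which functions $h_w$ occur.

\begin{theorem}\label{thm:positive}
In the situation of Setup \ref{set:convex}, let $x\in\hat X(\C((\tau)))$ have nonzero Pl\"ucker coordinates, and let $h$ be the associated convex function. Then $h$ is also the function associated with a point $x^+$ whose Pl\"ucker coordinates are real Puiseux series with positive leading coefficients.
\end{theorem}

\begin{proof}
After extracting a root of $\tau$, we may assume that all the $h(u_I)$ are integers. Let $\mathcal R\subset R[\tau^{\pm1}]$ be the domain of dimension $D+1$ generated by $\tau$ and the elements $\tilde p_I:=\tau^{-h(u_I)}p_I$. Evaluation at $x$ maps $\mathcal R$ to $\C[[\tau]]$, and so defines a closed point of $\{\tau=0\}\subset\Spec\mathcal R$. Choose a component of $\{\tau=0\}$ through this point, and a prime divisor $E$ over it in the normalization. Set $v:=\ord_E/\ord_E(\tau)$.

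We have $v(p_I)\geq h(u_I)$, with equality if and only if $\tilde p_I|_E\neq0$. This holds for every coordinate that is dominant for $x$, so the convex function of $v$ is $h$. Since normalization is finite, $D$ of the functions $\tilde p_I|_E$ are algebraically independent, and the corresponding $p_I$ are dominant and $v$-independent. By Proposition \ref{prop:key}, the cluster coordinates are $v$-independent.

Define $x^+$ by assigning the value $\tau^{v(x_i)}$ to $x_i$. Each $p_I$ is a ratio of polynomials in the $x_i$ with positive coefficients, so $p_I(x^+)$ has positive leading coefficient and valuation $v(p_I)$.
\end{proof}

\section{Failure of finite generation}\label{sec:wild}

Set $s:=131$. The Losev--Manin space $\ol{LM}_{s+3}$ is the toric variety of the fan of Weyl chambers of type ${\rm A}_s$. We denote by $\lambda_1,\dots,\lambda_s$ the coordinates of its torus, and put $\lambda_0:=1$. Its affine charts correspond to the orderings of $\lambda_0,\dots,\lambda_s$, and have the ratios of consecutive terms as coordinates. Let $L$ be its blowup at $(1,\dots,1)$. By \cite[Theorems~1.2,~1.3]{CT}, which rest on \cite{GNW}, the variety $L$ is not an MDS.

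\begin{setup}\label{set:wild}
We assume that we are in one of the following two cases.
\begin{itemize}
\item[(G)] $X=\Gr(k,V)$, and $V$ has weights $b_0,\dots,b_m$ of one of these kinds:
\begin{itemize}
\item $m=3$, and they are affinely independent;
\item $m=3$, and $b_0$ is in the relative interior of a triangle with vertices $b_1,b_2,b_3$;
\item $m=4$, and $b_1,\dots,b_4$ are the consecutive vertices of a convex quadrilateral whose diagonals meet at $b_0$.
\end{itemize}
\item[(F)] $X$ is a flag variety whose sequence of dimensions contains $k,k+1,\dots,k+s$, and $V$ has affinely independent weights $b_1,b_2,b_3$. Here we set $m=3$.
\end{itemize}
In both cases $k$, $n-k$ and the multiplicities of the $b_i$ are at least $10^6$.
\end{setup}

\begin{theorem}\label{thm:wild}
In the situation of Setup \ref{set:wild}, there exist an open subset $U\subset\CX$, a morphism $U\to L$, and a complete subvariety $Z\subset U$ mapping onto $L$. In particular, $\CX$ is not an MDS.
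\end{theorem}

\begin{remark}
Case (F), with $k=10^6$, gives Theorem \ref{thm:introflag}, and case (G) gives Theorem \ref{thm:intro}~(2). In fact, if $d\geq3$, there are four affinely independent weights. If $d=2$ and a weight $b_0$ is interior to the convex hull of $A$, take a minimal set of weights having $b_0$ in the interior of its convex hull. By Steinitz's theorem, it is a triangle, or a quadrilateral whose diagonals meet at $b_0$.
\end{remark}

We will define a point of $X$ over the field $\C(\lambda_1,\dots,\lambda_s,t)$ as a direct sum of \emph{blocks}, supported on disjoint sets of basis vectors. There will be $s$ blocks carrying the cross-ratios $\lambda_j$, and a number of auxiliary blocks, which force the Chow quotient to compare these cross-ratios with one another.

Every Pl\"ucker coordinate of a block will be a power of $t$ times a nonzero function of $\lambda$. The exponents of $t$ define cells for each block, which we call \emph{limit cells}.

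\subsection{Cores}

Indices in $\{1,\dots,m\}$ are read cyclically. For $j=1,\dots,s$, let
\[(\ell_1,\dots,\ell_m):=(\lambda_j,-1,1-\lambda_j)\quad\text{or}\quad\Big(\lambda_j,-1,\frac{1-\lambda_j}2,\frac{1-\lambda_j}2\Big),\]
according to the value of $m$, so that $\sum_i\ell_i=0$. The $j$-th \emph{core} is the following block, supported on basis vectors $e_i$ of weights $b_i$.

In case (G), choose $c_i$ with $c_{i+1}-c_i=\ell_i$, and take the plane in $\langle e_0,\dots,e_m\rangle$ with coordinates $p_{0i}=t^{-1}$ and $p_{ii'}=c_{i'}-c_i$. In case (F), take the flag in $\langle e_1,e_2,e_3\rangle$ with coordinates $p_i=1$ and $p_{i+1,i+2}=\ell_i$. We set, respectively,
\[\theta_i:=\frac{p_{i,i+1}}{p_{0i}\,p_{0,i+1}},\qquad\theta_i:=p_i\,p_{i+1,i+2}.\]
On the core, $(\theta_1,\dots,\theta_m)$ is proportional to $(\ell_1,\dots,\ell_m)$. The relation $\sum_i\theta_i=0$ holds identically: on $\Gr(2,m+1)$ the sum telescopes, and for flags it is the incidence relation.

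\begin{definition}
A \emph{wall} of type $(a,b)$ is an ordered pair $W=(I,I')$ of index sets of one block, where $I'$ is obtained from $I$ by exchanging a vector of weight $a$ for one of weight $b$. Its \emph{ratio} is $f(W):=p_I/p_{I'}$. Given a valuation, the \emph{support} of $W$ is the set of $\xi\in N_\R$ whose cell in the block contains $I$ and $I'$. It is a convex subset of the hyperplane $\val f(W)+\xi(a-b)=0$.
\end{definition}

For $i=2,\dots,m$ we single out two walls of the core:
\begin{align*}
\text{(G)}\quad&W_i^-=(\{i-1,i\},\{i-1,0\}),& W_i^+&=(\{i+1,i\},\{i+1,0\});\\
\text{(F)}\quad&W_i^-=(\{i-1\},\{i\}),& W_i^+&=(\{i+1,i-1\},\{i+1,i\}).
\end{align*}
Both have type $(b_i,b_0)$ in case (G), and type $(b_{i-1},b_i)$ in case (F). Moreover,
\begin{equation}\label{eq:ratio}
f(W_i^-)/f(W_i^+)=\pm\,\theta_{i-1}/\theta_i.
\end{equation}

\begin{lemma}\label{lem:walls}
Let $W=(I,I')$ be one of the walls $W_i^\pm$. Let $\Omega(W)$ be the set of $\xi$ whose limit cell contains $I$, $I'$ and no other set of the same cardinality. Then $\Omega(W)$ is a translate of a nonempty, relatively open cone in a hyperplane.
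\end{lemma}

\begin{proof}
In case (G), put $\eta_0:=-1$ and $\eta_i:=\xi(b_i-b_0)$. The limit cell consists of the pairs minimizing $\eta_i+\eta_{i'}$. So $\Omega(W_i^\pm)$ is defined by $\eta_{i\pm1}<\eta_i=-1$, together with the condition that the remaining $\eta_l$, $l\neq0$, exceed $-1$. If the weights are affinely independent, the forms $\eta_1,\eta_2,\eta_3$ are independent and the claim is clear. In the other two cases $\eta_i$ and $\eta_{i\pm1}$ are independent, and their negativity forces the remaining $\eta_l$ to be positive.

In case (F), the two sets are the halves of the hyperplane $\xi(b_{i-1})=\xi(b_i)$ determined by the sign of $\xi(b_{i+1}-b_i)$.
\end{proof}

Choose a closed ball $\mathbb B\subset N_\R$ whose interior meets all the sets $\Omega(W_i^\pm)$. In the $j$-th core, we multiply each basis vector of weight $a$ by $t^{-g_j(a)}$, for some $g_j\in N$. This translates its limit cells by $g_j$, and does not change the ratios $\theta_{i-1}/\theta_i$. We take the $g_j$ so that $|(g_j-g_l)(b_i-b_{i'})|$ is large for all $j\neq l$ and $i\neq i'$. Then, on $\mathbb B_j:=\mathbb B+g_j$, the limit cell of every other core is constant, with a single index set in each cardinality. We denote by $W_{ij}^\pm$ the walls of the $j$-th core.

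\subsection{Links}

A \emph{line block} of type $(a,b)$ and ratio $f$ is the line spanned by $fe+e'$, where $e,e'$ are new basis vectors of weights $a,b$. We identify it with its wall $(\{e\},\{e'\})$, whose support is a whole hyperplane. The limit hyperplanes of all our line blocks will avoid the balls $\mathbb B_j$.

Let $W_1,\dots,W_4$ be walls of type $(a,b)$ whose ratios satisfy $f_1f_4=f_2f_3$. Assume that $W_2,W_3,W_4$ are line blocks, and that $W_1$ is a line block or one of the $W_{ij}^\pm$. Choose a weight $c$ among the $b_i$ which is not on the line through $a$ and $b$. To \emph{link} $(W_1,W_2,W_3,W_4)$ means to add line blocks $R_1,R_2$ of type $(a,c)$ and $S_1,S_2$ of type $(c,b)$, with ratios
\[r_1=t^\nu,\qquad r_2=t^\nu f_3/f_1,\qquad s_1=t^{-\nu}f_1,\qquad s_2=t^{-\nu}f_2.\]
In this way
\begin{equation}\label{eq:link}
f_1=r_1s_1,\qquad f_2=r_1s_2,\qquad f_3=r_2s_1,\qquad f_4=r_2s_2.
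\end{equation}
We take $|\nu|$ large, so that the new limit hyperplanes avoid the balls. If $W_1$ is a wall of a core, we also require the limit hyperplane of $R_1$ to meet $\Omega(W_1)$. This is possible because, by Lemma \ref{lem:walls}, the function $\xi(a-c)$ is unbounded on the convex set $\Omega(W_1)$.

Fix an integer $\kappa\gg0$. For every $i=2,\dots,m$, we add the following line blocks, of the same type as $W_{ij}^\pm$, and the following links.
\begin{itemize}
\item Two blocks $O_i$ and $O_i'$, with ratios $t^\kappa$ and $t^{2\kappa}$.
\item For every $W=W_{ij}^\pm$, a block $\ol W$ with ratio $t^\kappa f(W)$. We link $(W,\ol W,O_i,O_i')$.
\item For every $j<l$, a block $B_{ijl}$ with ratio $f(\ol W{}_{ij}^-)f(\ol W{}_{il}^+)/f(\ol W{}_{ij}^+)$. We link $(B_{ijl},\ol W{}_{ij}^-,\ol W{}_{il}^+,\ol W{}_{ij}^+)$.
\end{itemize}
By \eqref{eq:ratio}, $B_{ijl}$ has the same limit hyperplane as $\ol W{}_{il}^+$, so it avoids the balls too.

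We have used at most $5s+6\big(2+5(2s+\binom s2)\big)<10^6$ basis vectors. Hence we can add a subspace spanned by unused basis vectors, so that the direct sum of all the blocks has dimension $k$; in case (F), this sum is formed with the lines of the cores. In case (G) this defines a point $x_0(\lambda,t)$ of $X$. In case (F), we define the subspace of dimension $k+j$ by replacing the lines of the first $j$ cores by their planes, and complete arbitrarily to a point $x_0(\lambda,t)$ of $X$. From now on we only consider index sets of cardinality $k$ in case (G), and of cardinalities $k,\dots,k+s$ in case (F).

Let $J_j$ be the union of the index sets selected on $\mathbb B_j$ by all the blocks other than the $j$-th core, together with the added basis vectors. In case (F), we use here the planes of the cores $l<j$ and the lines of the cores $l>j$. Replacing each $p_I$ by $p_{I\cup J_j}$ in $\theta_i$, with $J_j$ listed last, we obtain functions $\theta_{ij}$. The $p_{I\cup J_j}$ satisfy the Pl\"ucker and incidence relations of the core, so
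\begin{equation}\label{eq:sum}
\theta_{1j}+\dots+\theta_{mj}=0\quad\text{identically on }X.
\end{equation}
The ratios $\rho_{ij}:=\theta_{i-1,j}/\theta_{ij}$ are $T$-invariant, and thus rational functions on $\CX$.

\subsection{A complete subvariety of the Chow quotient}

Choose $\Theta\in\operatorname{End}(V)$ such that
\[x(\lambda,t,\epsilon):=(1+\epsilon\Theta)\,x_0(\lambda,t)\]
lies generically in $X^\circ$, and let $\Phi\colon L\times\mathbb A^2\dashrightarrow\CX$ be the induced map. Since $\CX$ is projective, $\Phi$ restricts to a rational map $\Phi_1$ on the divisor $\epsilon=0$. In turn, $\Phi_1$ restricts on $t=0$ to a rational map $\Phi_2\colon L\dashrightarrow\CX$. We define $Z$ as the closure of the image of $\Phi_2$.

\begin{proposition}\label{prop:compare}
Let $z\in Z$, and let $\mu$ be one of the functions $\rho_{ij}$ or $\rho_{ij}/\rho_{il}$, with $2\leq i\leq m$. Then $\mu$ or $\mu^{-1}$ is regular at $z$.
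\end{proposition}

\begin{proof}
\emph{Step 1: an arc with center $z$.} Choose a $\C((\tau))$-point $\lambda(\tau)$ of a sufficiently small open subset of $L$ such that $\Phi_2(\lambda(\tau))$ has limit $z$. Morphisms are continuous in the $\tau$-adic topology, and the limit in $\CX$ is locally constant for this topology. Hence $x(\lambda(\tau),\tau^q,\tau^{q'})$ is an arc with center $z$, for $0\ll q\ll q'$.

Let $w$ be the function given by the valuations of the coordinates of $x_0(\lambda(\tau),\tau^q)$, divided by $q$, with value $\infty$ on the vanishing ones. As $x_0$ is a direct sum, the members of $C_w(\xi)$ are the unions of members of the cells of the blocks. From now on supports are taken with respect to $w$, and $\delta(W)$ denotes the corresponding value of $f(W)$.

As $q\to\infty$, the finite values of $w$ tend to the exponents of $t$. By Lemma \ref{lem:walls} and \eqref{eq:link}, the following hold for large $q$.
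\begin{itemize}
\item[(a)] The support of $W_{ij}^\pm$ meets $\mathbb B_j$, and on this ball the other blocks select $J_j$.
\item[(b)] For each of the equations \eqref{eq:link} of each link, the supports of the three walls involved have a common point.
\end{itemize}
For (b), note that the two auxiliary hyperplanes meet inside the hyperplane of the third wall. If the latter is a wall $W_1$ of a core, their intersection passes close to a fixed point of $\Omega(W_1)$, near which the support fills the hyperplane.

Fix such a $q$. The function $w$ has finitely many cells, and for large $q'$ each of them is a cell of the perturbed arc. Let now $x'$ be any arc with center $z$, with associated function $w'$. By Lemma \ref{lem:arcs}~(1), for every $\xi\in N_\R$ there exists $\xi'\in N_\R$ such that
\[C_{w'}(\xi')=C_w(\xi).\]

\emph{Step 2: the position of a wall.} Let $W=(I,I')$ be one of our walls, of type $(a,b)$, and take $\xi$ in its support. We set $\delta'(W):=-\xi'(a-b)$. Whenever $I\cup J$ and $I'\cup J$ belong to $C_w(\xi)$, we have
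\[\delta'(W)=w'(I\cup J)-w'(I'\cup J).\]
The cells of the points near $\xi$ are contained in $C_w(\xi)$. Hence $\delta'(W)$ is locally constant on the support, which is convex, and so it does not depend on any choice. By (a) and \eqref{eq:ratio},
\[\val\rho_{ij}(x')=\delta'(W_{ij}^-)-\delta'(W_{ij}^+).\]
Computing at the common points given by (b), we get $\delta'(W_1)=\delta'(R_1)+\delta'(S_1)$, and likewise for the other equations \eqref{eq:link}. Thus every link yields
\[\delta'(W_1)+\delta'(W_4)=\delta'(W_2)+\delta'(W_3).\]
By our choice of links, for $j<l$ we obtain
\begin{equation}\label{eq:measure}
\val\rho_{ij}(x')=\delta'(\ol W{}_{ij}^-)-\delta'(\ol W{}_{ij}^+),\qquad
\val\frac{\rho_{ij}}{\rho_{il}}(x')=\delta'(B_{ijl})-\delta'(\ol W{}_{il}^-),
\end{equation}
the first equality holding for every $j$.

\emph{Step 3: parallel line blocks keep their order.} We claim that, if $B_1,B_2$ are line blocks of type $(a,b)$ with $\delta(B_1)\leq\delta(B_2)$, then $\delta'(B_1)\leq\delta'(B_2)$. If $\delta(B_1)=\delta(B_2)$, the supports coincide and the claim is clear, so we assume that the inequality is strict.

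Let $h$ be the lower convex envelope of the points $(u_I,w(I))$, with $|I|=k$ and $w(I)<\infty$. Take a line $\Lambda$ parallel to $a-b$ that meets its domain. As $h$ is polyhedral, every supporting affine function of $h|_\Lambda$ extends to one of $h$. So for $i=1,2$ there is a $\xi_i$, with $\xi_i(a-b)=-\delta(B_i)$, such that the polytope $Q_i$ on which $h+\xi_i$ is minimal meets $\Lambda$. Since $\xi_i$ lies in the support of $B_i$, the segment $[a,b]$ is a Minkowski summand of $Q_i$, and $Q_i\cap\Lambda$ is not a single point. Choose $v_i\in Q_i\cap\Lambda$ with $v_2-v_1=\gamma(a-b)$ and $\gamma\neq0$.

Adding the inequalities that express the minimality of $h+\xi_i$ at $v_i$, we get
\[0\leq(\xi_1-\xi_2)(v_2-v_1)=\gamma\big(\delta(B_2)-\delta(B_1)\big),\]
and so $\gamma>0$. Now $Q_i$ is the convex hull of the weights of the $k$-element sets in $C_w(\xi_i)=C_{w'}(\xi_i')$. The same computation for $w'$ then gives $\gamma(\delta'(B_2)-\delta'(B_1))\geq0$, proving the claim.

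By \eqref{eq:measure}, either $\val\mu(x')\geq0$ for all the arcs $x'$ with center $z$, or $\val\mu(x')\leq0$ for all of them. We conclude by Lemma \ref{lem:arcs}~(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
By Proposition \ref{prop:compare}, the functions $\rho_{ij}$ and $\rho_{ij}/\rho_{il}$ define morphisms to $\P^1$ on an open neighborhood $U$ of $Z$. Hence $\rho_{ij}\circ\Phi_2$ can be computed by setting first $\epsilon=0$ and then $t=0$, and it equals the ratio $\ell_{i-1}/\ell_i$ of the $j$-th core. In particular, the function $\phi_j:=-\rho_{2j}$ satisfies $\phi_j\circ\Phi_2=\lambda_j$. By \eqref{eq:sum},
\[1-\phi_j=-\rho_{3j}^{-1}\ \text{ if }m=3,\qquad1-\phi_j=-\rho_{3j}^{-1}(1+\rho_{4j}^{-1})\ \text{ if }m=4.\]
In the second case $\rho_{4j}=1$ on $Z$ so, after shrinking $U$, the last factor is a unit.

Put $\phi_0:=1$. At every point of $U$, the functions $\phi_0,\dots,\phi_s$ are totally preordered by divisibility, and so are $1-\phi_1,\dots,1-\phi_s$. By the first property, $(\phi_1,\dots,\phi_s)$ defines a morphism $U\to\ol{LM}_{s+3}$. By the second, the ideal of the point $(1,\dots,1)$ becomes invertible on $U$, so this morphism lifts to $\phi\colon U\to L$. Since $\phi\circ\Phi_2$ is the identity, $Z$ maps onto $L$. As $L$ is not an MDS, Lemma \ref{lem:descent} shows that $\CX$ is not an MDS.
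\end{proof}

\begin{remark}
The links use many parallel walls, and hence repeated weights. The argument does not decide finite generation for configurations with small multiplicities that are not in convex position.
\end{remark}

\end{document}
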